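# Ultimate precision of a dark-state measurement of phase diffusion between two Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two condensates with $N$ atoms in all are coupled, at Rabi frequencies no larger than $\Omega$, to an intermediate level of mean population $n$. We determine how precisely the diffusion rate $\gamma$ of their relative phase can be measured in a time $T$, allowing any entanglement, quantum memory and feedback. For $1\ll n\ll N$ and long runs, the optimum is $(\gamma/\Delta\gamma)^2=T(3\gamma\Omega^2Nn/4\pi^2)^{1/3}$. We derive an upper bound valid for all parameters and construct a nondestructive protocol that reaches it asymptotically. The optimum exceeds the known quantum limit of linear noise spectroscopy by a factor $4^{1/3}$.

---

This paper gives the exact quantum limit for measuring the relative phase diffusion of two Bose-Einstein condensates (BECs) through an intermediate atomic level. Fields of finite strength drive only a finite atomic current between the BECs. We show that the information about the diffusion rate then grows only as the cube root of the mean-square current, whatever else the experimenter does. The limit is reached by keeping the fields locked to the dark state while one weakly coupled quantum pointer accumulates the quadratic variation of the phase.

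The relative phase of a two-component BEC has been studied by destructive interferometry [1,2]. Ruostekoski and Walls [3] proposed a continuous alternative. The BECs are prepared in a state that is dark to a two-photon drive, and dephasing feeds the intermediate level. They calculated the mean signal, but not its fluctuations or the precision it allows.

Precision limits came later. Knysh and Durkin [4] treated collective dephasing without intermediate control. For unlimited control speed, Gardner *et al.* [5] found the optimal strategy for a weak Lindblad rate. Here their result reads $(\gamma/\Delta\gamma)^2=\gamma N^2T/2$, and it requires instantaneous measurement and resetting. A fixed dead time has recently been included for bosonic prepare-and-measure schemes [6]. The closest work is that of Ng *et al.* [7], whose limit for noise spectroscopy is attained by spectral photon counting. It assumes that the covariance of the probe operator does not depend on the noise history, and so does not cover general adaptive or nonlinear probes. We make no such assumption. Cube-root laws are familiar from the different task of tracking a phase whose diffusion rate is known [8].

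As in Ref. [3], the BECs occupy levels $|1\rangle$ and $|3\rangle$, and $|2\rangle$ is the intermediate level. With $\hbar=1$ and mode operators $a_i$, the coupling is

$$H_{\rm em}=-\tfrac12a_2^\dagger(\Omega_Aa_1+\Omega_Ba_3)+{\rm H.c.},\qquad |\Omega_A|,|\Omega_B|\le\Omega. \tag{1}$$

Let $\hat n_i=a_i^\dagger a_i$, $\hat N=\hat n_1+\hat n_3$ and $J=(\hat n_1-\hat n_3)/2$. The joint state of the atoms and an arbitrary apparatus obeys

$$\dot\rho={\cal L}\rho=-i[H_{\rm em}+H_0,\rho]+{\cal K}\rho-\gamma[J,[J,\rho]]. \tag{2}$$

The last term damps $\langle a_3^\dagger a_1\rangle$ at the rate $\gamma$. It is the average effect of a Hamiltonian $\dot\varphi J$, where $\varphi(t)$ is a Wiener process of variance $Dt$ and $D=2\gamma$.

The Hamiltonian $H_0$ and the Lindblad generator $\cal K$ are independent of $\gamma$ and invariant under the rotations $e^{-i\vartheta J}$. Otherwise they are arbitrary, time dependent and of unlimited strength. They cover detunings, collisions with any scattering lengths, atom loss, and every operation on level $|2\rangle$ and the apparatus. The Rabi frequencies may depend on time and on records held in the apparatus. The initial state and the final measurement at time $T$ are unrestricted.

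An unbiased estimate obeys $(\gamma/\Delta\gamma)^2\le F$, where

$$F=\sup_L\frac{(\gamma\,\partial_\gamma\langle L\rangle)^2}{\langle L^2\rangle} \tag{3}$$

is the quantum Fisher information for $\ln\gamma$ [9] and $L$ runs over final observables. Define

$${\cal N}=\frac1T\int_0^T\!\big\langle(\hat N+\tfrac12)(\hat n_2+\tfrac12)\big\rangle dt,\qquad F_*({\cal N})=T\left(\frac{3\gamma\Omega^2{\cal N}}{4\pi^2}\right)^{1/3}. \tag{4}$$

We prove two statements.

**(I)** Every protocol satisfies

$$F\le F_*\left[1+(2\pi F_*)^{-2/5}\right]^2+\tfrac14\left[1+\ln_+(2\gamma TN_*^2)\right], \tag{5}$$

where $F_*=F_*({\cal N})$, $N_*^2=\sup_t\langle\hat N^2\rangle$ and $\ln_+=\max(\ln,0)$.

**(II)** Suppose that collisions and losses are absent. Fix $\Omega$, a guess $\gamma_0$, a tolerance $\delta>0$, and any sufficiently large $T$. Let $N,n\to\infty$ with $n/N\to0$. Then there is a protocol that starts from the coherent dark state of $N$ atoms, changes $\langle\hat N\rangle$ by $o(N)$, has ${\cal N}\le(1+\delta)Nn$, and gives an estimate $\check\gamma$ with

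$${\rm E}\,(\check\gamma/\gamma-1)^2\le\frac{1+\delta}{F_*(Nn)}. \tag{6}$$

This holds for all $\gamma$ in an interval around $\gamma_0$ that does not depend on $N$.

Because the interval does not shrink, the van Trees inequality [10] turns Eq. (6) into a lower bound on the average of $F$ over it. The constant in Eq. (4) is therefore exact.

We begin the proof of (I) by bounding the current $I=i[H_{\rm em},J]$. It has the form $I=\tfrac14\Omega'(V+V^\dagger)$, where $\Omega'^2=|\Omega_A|^2+|\Omega_B|^2$, $V=a_2^\dagger d$, and $d$ is a normalized combination of $a_1$ and $a_3$. Since

$$(V+V^\dagger)^2\le2(V^\dagger V+VV^\dagger)\le4(\hat N+\tfrac12)(\hat n_2+\tfrac12),$$

we have

$$\frac1T\int_0^T\langle I^2\rangle dt\le v^2\equiv\tfrac12\Omega^2{\cal N}. \tag{7}$$

The proof of (I) uses nothing else about the coupling.

Next we relate $F$ to the phase sensitivity of the state at intermediate times. Write $B'=i[J,B]$, and let $F_J(t)=\sup_B\langle B'\rangle^2/\langle B^2\rangle$ be the quantum Fisher information of $\rho(t)$ for a rotation generated by $J$. Propagate a final observable backwards by $\dot L_t=-{\cal L}^\dagger L_t$, with $L_T=L$. Duhamel's formula gives

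$$\gamma\,\partial_\gamma\langle L\rangle=\frac D2\int_0^T\langle L_t''\rangle dt .$$

Each jump operator $O$ in $\cal L$ contributes the positive term $[O,L_t]^\dagger[O,L_t]$ to ${\cal L}^\dagger(L_t^2)-\{L_t,{\cal L}^\dagger L_t\}$. Keeping only $O=\sqrt D\,J$, we find $d\langle L_t^2\rangle/dt\ge D\langle L_t'^2\rangle$, and hence $\langle L^2\rangle\ge D\int\langle L_t'^2\rangle dt$. By definition $\langle L_t''\rangle^2\le F_J\langle L_t'^2\rangle$. The Cauchy-Schwarz inequality now yields

$$F\le\frac D4\int_0^TF_J(t)\,dt. \tag{8}$$

Inserting $F_J\le4\langle J^2\rangle\le N_*^2$ would give the fast-control limit of Ref. [5].

A finite current cannot maintain so large an $F_J$ against the noise. To show this we shift the noise path, a device used for phase and waveform estimation in Ref. [11]. Write

$$\rho(t)={\rm E}\;e^{-i\varphi(t)J}\sigma_t[\varphi]\,e^{i\varphi(t)J},$$

where $\sigma_t[\varphi]$ is the state for a given path, in the frame rotating with that path. By the invariance of $H_0$ and $\cal K$, the path enters $\sigma_t$ only through $e^{i\varphi J}H_{\rm em}e^{-i\varphi J}$. The $\varphi$ derivative of this operator is minus the rotated current.

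Take any real $\eta(s)$ with $\eta(0)=0$ and $\eta(t)=1$. Changing variables to $\tilde\varphi=\varphi+\vartheta\eta$ gives

$$e^{-i\vartheta J}\rho(t)e^{i\vartheta J}={\rm E}\;e^{-i\tilde\varphi(t)J}\sigma_t[\tilde\varphi-\vartheta\eta]\,e^{i\tilde\varphi(t)J}.$$

The Fisher information of a mixture is at most that of its weights plus the average of that of its members [12]. The Gaussian weight of $\tilde\varphi$ contributes $D^{-1}\int\dot\eta^2ds$.

For the members, purify the initial state to $|\psi\rangle$ and dilate $\cal K$ to a unitary evolution. Let $|I_s\rangle$ be the Heisenberg current at time $s$ applied to $|\psi\rangle$. Include the noise average in the squared norm, so that $\|I_s\|^2=\langle I^2\rangle_s$. Up to a unitary, the $\vartheta$ derivative of the pure state is $\int\eta(s)|I_s\rangle ds$. Therefore

$$F_J(t)\le\frac1D\int_0^t\dot\eta^2ds+4\Big\|\int_0^t\eta(s)|I_s\rangle ds\Big\|^2. \tag{9}$$

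The vectors $|I_s\rangle$ do not depend on $t$, and they may depend on the noise in any way.

We choose $\eta$ by the classical methods of water-filling and spectral factorization [10]. Set

$$\omega_c=(6\pi Dv^2)^{1/3},\qquad \Gamma=\frac{2\omega_c}{\pi},\qquad S(\omega)=\frac{\max(\omega_c^2-\omega^2,0)}{4D}, \tag{10}$$

so that $F_*=\omega_cT/2\pi=\Gamma T/4$. The kernel $C(t)=\int S(\omega)e^{i\omega t}d\omega/2\pi$ has $C(0)=v^2$. For ${\rm Re}\,p>0$ define

$$\tilde h(p)=\frac1p\exp\left[-\frac1\pi\int_{-\omega_c}^{\omega_c}\frac{\ln(\omega_c/|\omega|)}{p-i\omega}\,d\omega\right]. \tag{11}$$

Then $-\ln|\tilde h|$ is the Poisson integral of $\ln\max(\omega_c,|\omega|)$. It follows that $\omega_c\le|\tilde h|^{-1}\le|p+\omega_c|$, and that

$$|\tilde h(i\omega)|^{-2}=\max(\omega_c^2,\omega^2)=\omega^2+4DS(\omega).$$

At large $p$ we have $\tilde h=p^{-1}-\Gamma p^{-2}+O(p^{-3})$. By the Paley-Wiener theorem, $\tilde h$ is the Laplace transform of a real function $h$ on $t\ge0$. The functions $h,\dot h,\ddot h$ are square integrable, $h(0)=1$, and $\dot h(0)=-\Gamma$.

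The same theorem applies to $1/\tilde h-p-\Gamma$. Thus $(\omega^2+4DS)\tilde h(i\omega)=1/\tilde h(-i\omega)$ equals $-i\omega+\Gamma$ plus the transform of a function supported on $t<0$. This means that $\ddot h=4D\,C*h$ for $t>0$.

Now consider the quadratic form on the half line

$${\cal E}(\eta)=\int\dot\eta^2dt+4D\|\eta\|_C^2,\qquad\|\eta\|_C^2=\iint\eta(t)C(t-s)\eta(s)\,dt\,ds .$$

Integration by parts gives ${\cal E}(h,\eta)=\Gamma\eta(0)$ for the associated bilinear form. Hence

$${\cal E}(h)=\Gamma,\qquad{\cal E}(\eta)\ge\Gamma\eta(0)^2 . \tag{12}$$

Since $|\tilde h|=1/\omega_c$ on the support of $S$, we have $4D\|h\|_C^2=4Dv^2/\omega_c^2=2\omega_c/3\pi$. Equation (12) and Parseval's theorem then give

$$\int\dot h^2dt=\frac{4\omega_c}{3\pi},\qquad\int h^2dt=\frac2{\pi\omega_c}. \tag{13}$$

To complete the proof of (I), let $\xi=(\omega_cT)^{-2/5}$ and $t_1=\sqrt\xi/\omega_c$. For $t\ge t_1$ use $\eta(s)=h(t-s)\min(1,s/t_1)$ in Eq. (9). By the triangle inequality and Eq. (13), the first term of Eq. (9) contributes to Eq. (8) at most

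$$\frac14\left(\sqrt{\frac{4\omega_cT}{3\pi}}+\sqrt{\frac2{\pi\omega_ct_1}}\right)^2=\frac23F_*\Big(1+\sqrt{3/2}\,\xi\Big)^2 .$$

The second term is a convolution with $h$, and $|\tilde h|\le1/\omega_c$. By Parseval's theorem and Eq. (7), it contributes at most $Dv^2T/\omega_c^2=F_*/3$.

For $t<t_1$ use $\eta=s/t$. Together with $F_J\le N_*^2$, this gives

$$F_J\le\min\Big(N_*^2,\frac1{Dt}\Big)+\frac43\,t\,v^2T .$$

These times contribute at most $\frac14[1+\ln_+(DTN_*^2)]+F_*\xi/18$. The terms proportional to $F_*$ add up to less than $F_*(1+\xi)^2$, which proves Eq. (5).

We turn to (II). The apparatus contains an atom reservoir that fixes the common phase and can displace the mode $a_2$. Levels $|1\rangle$ and $|3\rangle$ start in coherent states of amplitude $\sqrt{N/2}$, and level $|2\rangle$ is empty.

Let $\alpha$ be a Hermitian operator of the apparatus. In one short cycle we displace $a_2$ by $\alpha$, reflect it about $\alpha$ at the middle and at the end of the cycle, and undo the displacement. These pulses commute with $J$. In the two halves of the cycle $a_2$ is replaced by $\alpha\pm a_2$ in Eq. (1). In the usual limit of fast dynamical decoupling [13], which we take first, the terms $\pm a_2$ cancel. Level $|2\rangle$ then holds a coherent state of mean population $\alpha^2$ during each cycle.

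With $\Omega_{A,B}=-\Omega e^{\pm i\chi/2}$, the resulting Hamiltonian is

$$H=\frac{\Omega\alpha}{\sqrt2}\,\Xi\,e^{i\chi/2}+{\rm H.c.},\qquad\Xi=\frac{a_1+a_3^\dagger}{\sqrt2}. \tag{14}$$

The operator $\Xi$ commutes with $\Xi^\dagger$, and hence with $H$. The noise only rotates it. We can therefore treat $\Xi=r\sqrt N e^{-i\varphi(t)/2}$ exactly as a classical random variable. The factor $r$ is constant in time, and both $r-1$ and the initial value $\varphi(0)$ are of order $N^{-1/2}$.

Let $\varphi_c$ be a stored reference phase, $x=\varphi-\varphi_c$, and $g=\Omega\sqrt{N/2}$. The dark setting $\chi=\varphi_c+\pi$ gives $H=2rg\alpha\sin(x/2)$. The bright setting $\chi=\varphi_c$ gives $H=2rg\alpha\cos(x/2)$. Using the bright setting in a small fraction $f$ of the cycles, we obtain

$$H=2r\left[A\sin\frac x2+B\cos\frac x2\right],\qquad\overline{\alpha^2}=\frac1{g^2}\left(\frac{A^2}{1-f}+\frac{B^2}f\right), \tag{15}$$

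for any apparatus observables $A$ and $B$. The bar denotes an average over cycles.

We first describe the protocol in a linear model, in which $2r\sin(x/2)$ is replaced by $x$, and afterwards bound the difference. From now on $\omega_c$, $\Gamma$ and $C$ are evaluated at $D_0=2\gamma_0$ and $v^2=g^2n$. The run is divided into $M=\lfloor T/(t_0+\tau)\rfloor$ blocks. Each has a locking stage of length $t_0$ and a tracking stage of length $\tau$.

Each stage uses fresh oscillator registers with $[P_i,q_j]=i\delta_{ij}$. They are prepared in centered Gaussian states with $\langle P_i^2\rangle=1$ and $\langle q_i^2\rangle=1/4$. The choice $A=u(t)\cdot q$ gives $\dot P=u\,x$.

In the locking stage we use one register, with constant $u_0^2=3/(2D_0t_0^3)$. We measure $P/(u_0t_0)$, which is the time average of $x$ plus noise of variance $2D_0t_0/3$, and add the result to $\varphi_c$. The new value of $x$ is Gaussian with variance $(D+2D_0)t_0/3$. It is independent of everything before the stage, so the blocks are independent and identically distributed.

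In the tracking stage, $0\le t\le\tau$, we use the Mercer expansion $4C(t-s)=\sum_iu_i(t)u_i(s)$, with one register for each term. Then $\langle(u\cdot q)^2\rangle\le v^2$. These registers are never measured. Let $\check x=c(t)\cdot P(t)$ be the conditional mean of $x(t)$ given $P(t)$, computed for $D=D_0$, and let $e=x-\check x$. The coefficients $c(t)$ are smooth.

For $D=D_0$, the process $x$ is distributed as a Wiener process started at time $-t_0$. The formula for a Gaussian conditional variance gives

$$\frac{D_0}{{\rm E}\,e(t)^2}=\min\left[\int_{-t_0}^t\dot\eta^2ds+4D_0\|\eta1_{[0,t]}\|_C^2\right], \tag{16}$$

where $\eta(-t_0)=0$ and $\eta(t)=1$. The part of $\eta$ left out of the second term satisfies $\|\eta1_{[-t_0,0]}\|_C^2\le v^2t_0^3\int\dot\eta^2$. Also $4D_0v^2<\omega_c^3$. Apply Eq. (12) to the time-reversed $\eta$, extended by zero. The triangle inequality gives

$${\rm E}\,e(t)^2\le\frac{D_0}\Gamma\left[1+(\omega_ct_0)^{3/2}\right]^2. \tag{17}$$

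The Mercer series converges uniformly. Truncating it changes the second term of Eq. (16) by an arbitrarily small fraction of the first, so finitely many registers suffice.

For other values of $D$, with the same $c(t)$, the quantity ${\rm E}\,e^2$ is an affine function of $D$ with nonnegative coefficients. It grows by at most a factor $\max(1,D/D_0)$. We thus have ${\rm E}\,e(t)^2\le\epsilon^2$ throughout the stage, with $\epsilon^2$ as close to $D/\Gamma$ as we wish when $\omega_ct_0$ is small and $D$ is near $D_0$.

The estimate $\check x$ is differentiable, whereas $x$ has quadratic variation $D\,dt$. Itô's formula for $e^2$ therefore gives

$$Z\equiv2\int_0^\tau e\,d\check x=D\tau+2\int_0^\tau e\,d\varphi+e(0)^2-e(\tau)^2 . \tag{18}$$

It follows that ${\rm E}\,Z=\tau'D+\beta$, with known constants $\tau'$ and $\beta$, and that

$$|\tau'-\tau|\le\epsilon^2/D_0,\qquad\sqrt{{\rm Var}\,Z}\le2\epsilon\sqrt{D\tau}+2\sqrt2\,\epsilon^2 . \tag{19}$$

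Although $Z$ involves the true phase, it can be recorded. Its integrand is

$$2(x-c\cdot P)\big(\dot c\cdot P+(c\cdot u)\,x\big)\equiv\kappa(t)x^2+x\,k(t)\cdot P+W_t(P). \tag{20}$$

Introduce one pointer for the whole run, with $[z,\lambda]=i$. During the tracking stages take

$$A=u\cdot q+\lambda\,k\cdot P,\qquad B=-4\lambda\kappa,\qquad H_0=\lambda W_t(P).$$

The exact Heisenberg equations are

$$\dot P=2r\sin\frac x2\;u,\qquad\dot z+8r\kappa=8r\kappa\Big(1-\cos\frac x2\Big)+2r\sin\frac x2\;k\cdot P+W_t(P). \tag{21}$$

They involve only commuting variables, and the pointer does not affect $P$. At the end we measure $z$ and $r$, and add $8r\int\kappa\,dt$ to $z$. In the linear model we also replace $8r[1-\cos(x/2)]$ by $x^2$. The corrected reading is then $z_{\rm out}=z(0)+\sum_jZ_j$.

Let $\epsilon_0^2=D_0/\omega_c$, and prepare the pointer in a centered minimum-uncertainty state with $\langle z^2\rangle=M\epsilon_0^4$. Take $2\check\gamma=(z_{\rm out}/M-\beta)/\tau'$. In the linear model this estimate is unbiased, and Eq. (19) gives

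$$\frac{{\rm Var}\,\check\gamma}{\gamma^2}=\frac{{\rm Var}\,Z+\epsilon_0^4}{M\tau'^2D^2}\le\frac{4\epsilon^2}{DT}\left[1+O\big((\omega_c\tau)^{-1/2}\big)+O(M^{-1})\right]. \tag{22}$$

As $\epsilon^2\to D/\Gamma$, the prefactor tends to $4/(\Gamma T)$, the value required in Eq. (6).

It remains to check the populations and the nonlinear terms. We fix the parameters in this order: $f$ and $\omega_ct_0$ small, $\omega_c\tau$ large, the number of registers large, $D_0T$ large, and finally $N,n\to\infty$. With time in units of $1/\omega_c$ and phase in units of $\epsilon_0$, a block does not depend on $N$, $n$ or $T$. Thus $u$ and $v$ are of order $\omega_c/\epsilon_0$, $\kappa$ is of order $\omega_c$, $k$ is of order $\omega_c\epsilon_0$, and $W$ is of order $\omega_c\epsilon_0^2|P|^2$.

The pointer momentum $\lambda$ is conserved, and $\epsilon_0^2\langle\lambda^2\rangle=1/(4M\epsilon_0^2)=O(1/D_0T)$. Its back-action on the registers is $\dot q=-\lambda[2r\sin(x/2)\,k+\nabla W]$. Using only $|\sin|\le1$, we have $|P|\le|P(0)|+O(r/\epsilon_0)$. Therefore $B$ and $A-u\cdot q(0)$ both have root-mean-square size $O(v/\sqrt{D_0T})$.

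A locking stage uses $\int\langle A^2\rangle dt=3/(8D_0t_0^2)$, which is negligible compared with $v^2\tau$ for large $\omega_c\tau$. By Eq. (15), the time-averaged intermediate population can be made smaller than $(1+\delta/2)n$.

Apart from the phase rotation, Eq. (14) changes $a_1$ and $a_3$ at the rate $\Omega\alpha/2$. By the preceding estimates, $\alpha/\sqrt n$ is bounded by a polynomial in Gaussian variables of order one. Hence $\|\alpha(t)\alpha(s)\psi\|=O(n)$. For $j=1,3$ we obtain

$$\|a_j\psi\|=\sqrt{N/2}+O(\Omega T\sqrt n),\qquad\|\alpha\,a_j\psi\|=\sqrt{N/2}\,\|\alpha\psi\|+O(\Omega Tn).$$

Since $1\ll n\ll N$, this gives $\langle\hat N\rangle=N+o(N)$ and ${\cal N}\le(1+\delta)Nn$.

For the nonlinear terms, drive the exact and linear models with the same noise. At fixed $T$, both $\epsilon_0$ and the relative error in Eq. (6) are of order $(Nn)^{-1/6}$. Put $\ell=\ln N$ and $\zeta=\epsilon_0^2+N^{-1/2}$. Consider the event that $\sqrt N|r-1|$, and the values of $|x|/\epsilon_0$ and $|P|$ in the linear model, all stay below $\ell$. By Gaussian tail bounds, it fails with a probability smaller than any inverse power of $N$. Equation (21) bounds the moments of $\check\gamma$ by powers of $N$, so the failures contribute negligibly.

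On this event, suppose that $|x|\le2\ell\epsilon_0$ during a locking stage. The lock removes the earlier error and leaves an $x$ that differs from its linear value by $O(\ell^3\zeta\epsilon_0)$. By induction this holds in every block. Equation (21) then shows that each $Z_j$ changes by $O(\ell^4\zeta\epsilon_0^2)$, so $\check\gamma/\gamma$ changes by $O(\ell^4\zeta)$. Relative to the statistical error this is $O(\ell^4N^{-1/6})$, which tends to zero.

Finally, we obtain $r$ by measuring the two commuting quadratures of $\Xi$ with Gaussian meters of resolution $(Nn)^{-1/4}$. This adds $O(\sqrt{Nn})=o(N)$ atoms. It changes $\check\gamma/\gamma$ by an amount of order $(Nn)^{-1/4}N^{-1/2}\epsilon_0^{-2}$, which is a fraction $O((n/N)^{1/4})$ of the statistical error. This completes the proof of (II).

We now compare with earlier limits. Ng *et al.* [7] consider a Gaussian signal of spectrum $S_X$, coupled linearly to an operator whose stationary spectrum $S_Q$ is independent of the signal. For long runs they obtain

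$$F\le T\int\frac{d\omega}{2\pi}\,\frac1{2+1/(S_QS_X)} . \tag{23}$$

Set $S_X=D/\omega^2$ and $\int S_Q\,d\omega/2\pi=v^2$. The integrand is concave in $S_Q$. A Lagrange multiplier gives the optimal spectrum $S_Q=|\omega|(\omega_0-|\omega|)/2D$ for $|\omega|<\omega_0=(12\pi Dv^2)^{1/3}$. The largest value of Eq. (23) is therefore $\omega_0T/4\pi=4^{-1/3}F_*$. At the same mean-square current, our protocol gives 59% more information than that bound permits. The two results are consistent, because the pointer makes the covariance of the current depend on the noise history.

In the other direction, the fast-control value $\gamma N^2T/2$ is unattainable at fixed $\Omega$ and large $N$, and so is linear growth in $N$. With at most $N$ atoms in the three levels, ${\cal N}\le(N+1)^2/4$, and (I) gives $F=O(N^{2/3})$. Statement (II) with $n=N/\ln N$ comes within a logarithm of this scaling. If the intermediate population is bounded, then $F=O(N^{1/3})$.

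For example, take $N=5\times10^5$, ${\cal N}=10N$, $\Omega=2\pi\times1$ kHz and $\gamma=10\ {\rm s}^{-1}$. Then $F_*/T=5.3\times10^4\ {\rm s}^{-1}$, which corresponds to about 0.4% precision in one second. The fast-control formula gives about $10^{12}\ {\rm s}^{-1}$.

A single population measurement after constant driving, as in Ref. [3], is far from the optimum when the noise is collective. To lowest order in $\gamma T$, all atoms share one state. It is fixed by two real Gaussian amplitudes, for the bright state and for level $|2\rangle$, whose covariance is proportional to $\gamma$. Each amplitude carries information $1/2$ about $\ln\gamma$. To this order $F\le1$ per run, however large $N$ is.

Much of the gain is available without the pointer. In the linear model, repeat only the locking stage, with $u_0=2v$ and $t_0^3=3/(2D_0v^2)$. The successive corrections to $\varphi_c$ have variance $(2D+D_0)t_0/3$ and nearest-neighbor covariance $(D-D_0)t_0/6$. At $D=D_0$, the standard formula for a stationary Gaussian sequence gives an information per step of

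$$\frac12\int_{-\pi}^\pi\frac{d\theta}{2\pi}\Big(\frac{2+\cos\theta}3\Big)^2=\frac14 .$$

An ordinary phase-locked loop with a squeezed meter thus yields $F=(\pi^2/72)^{1/3}F_*\simeq0.52F_*$.

The bound (I) holds in the presence of collisions and losses. The protocol of (II) is idealized, since it assumes their absence, fast control of level $|2\rangle$, and a pointer that stays coherent for the whole run. We have not determined the best constant for $n\lesssim1$, for $n$ comparable to $N$, or for $\gamma T\lesssim1$. Throughout, $\gamma$ describes irreversible diffusion. The reversible collapse caused by self-interactions belongs to $H_0$.

To conclude, the information about phase diffusion that a dark-state measurement can collect grows at the optimal rate $(3\gamma\Omega^2Nn/4\pi^2)^{1/3}$. Entanglement and feedback cannot raise this rate, and it can be approached while the condensates are almost undepleted. The upper bound uses the coupling only through its mean-square current, so it also applies to other dephasing systems controlled at finite speed.

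---

[1] D. S. Hall, M. R. Matthews, C. E. Wieman, and E. A. Cornell, Phys. Rev. Lett. **81**, 1543 (1998).

[2] Y. Li *et al.*, "Fundamental limit of phase coherence in two-component Bose-Einstein condensates," arXiv:2004.02492.

[3] J. Ruostekoski and D. F. Walls, "Measurement of relative phase diffusion between two Bose-Einstein condensates," arXiv:cond-mat/9806351; see also Eur. Phys. J. D **5**, 335 (1999).

[4] S. I. Knysh and G. A. Durkin, arXiv:1307.0470.

[5] J. W. Gardner, S. A. Haine, J. J. Hope, Y. Chen, and T. Gefen, "Lindblad estimation with fast and precise quantum control," arXiv:2501.03364, Theorem 1.

[6] J. W. Gardner, T. Gefen, and M. Fadel, arXiv:2606.18133.

[7] S. Ng, S. Z. Ang, T. A. Wheatley, H. Yonezawa, A. Furusawa, E. H. Huntington, and M. Tsang, Phys. Rev. A **93**, 042121 (2016). For squeezed probes see M. Tsang, arXiv:2209.06104, and for finite times see X. Sui and M. Tsang, arXiv:2604.11614.

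[8] D. W. Berry and H. M. Wiseman, Phys. Rev. A **65**, 043803 (2002); D. W. Berry, M. J. W. Hall, and H. M. Wiseman, Phys. Rev. Lett. **111**, 113601 (2013).

[9] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[10] H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part I* (Wiley, New York, 1968). Water-filling is due to C. E. Shannon, Proc. IRE **37**, 10 (1949).

[11] M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. **106**, 090401 (2011); B. M. Escher, L. Davidovich, N. Zagury, and R. L. de Matos Filho, Phys. Rev. Lett. **109**, 190404 (2012).

[12] S. Alipour and A. T. Rezakhani, Phys. Rev. A **91**, 042104 (2015). A proof is also given in Sec. II B of Ng *et al.* [7].

[13] L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).
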